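\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathsf p}
\newcommand{\Tow}{\operatorname{Tow}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sch}{\Omega^{\mathrm{Sch}}}
\newcommand{\step}[2]{\smallskip\noindent\underline{\textbf{Step #1}: #2.}}

\title[The whole spectrum of a periodic operator]{Computing the whole spectrum of a periodic Schr\"odinger operator with error control}
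\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum of a Schr\"odinger operator with a complex periodic potential is shown to be computable from point values of the potential with two-sided error bounds, in every dimension $d$. This settles a problem left open by Ben-Artzi, Marletta and R\"osler. The bounds hold in the Hausdorff distance, hence at all energies at once, and require only a bound and a modulus of continuity for the potential. On Sobolev balls the number of samples needed is a tower of exponentials of height between $\lfloor d/2\rfloor$ and $d-1$. For the supremum of the imaginary part of the spectrum the height is exactly $\lfloor d/2\rfloor$. For accuracy $\eps$ in the Attouch--Wets distance and $d\ge5$, the logarithm of the optimal number of samples is of order $(\log 1/\eps)^{d/2}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

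We consider the problem of computing the spectrum of $H_V=-\Delta+V$ in $L^2(\R^d)$ from finitely many values of a complex, $1$-periodic potential $V$. For $p>d$ let $\Sch_{p,M}$ be the class of such potentials with $\|V\|_{W^{1,p}((0,1)^d)}\le M$, and let $\Sch$ be the union of these classes. Ben-Artzi, Marletta and R\"osler \cite[Theorem 1.2]{BMR} gave an algorithm that converges on $\Sch$. On $\Sch_{p,M}$ they also certified that the spectrum lies near the output. Both results use the Attouch--Wets distance $d_{\mathrm{AW}}$, which at a given accuracy sees only a bounded part of the plane. Whether one can also certify that the output lies near the spectrum is posed as an open problem at the end of \cite[Section 4]{BMR}.

We show that one can, in the Hausdorff distance $d_{\mathrm H}$ and for rougher potentials. Given $M>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$, let $\Omega_{\omega,M}$ be the class of $1$-periodic $V$ such that
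\[
|V(x)|\le M,\qquad |V(x)-V(y)|\le\omega(|x-y|)\qquad\text{for }x,y\in(0,1)^d .
\]
Jumps across the faces of the cube are allowed. Let $\Omega^{\mathrm{uc}}$ be the union of these classes. We speak of the \emph{H\"older case} if $\omega$ is a multiple of a positive power of $t$. By Morrey's inequality this case covers $\Sch_{p,M}$.

\begin{theorem}[Computability]\label{thm:main}
Let $d\ge1$.
\begin{enumerate}[(i)]
\item There is a sequence of arithmetic algorithms whose outputs converge to $\sigma(H_V)$ in the Hausdorff distance for every $V\in\Omega^{\mathrm{uc}}$.
\item Given $\omega$, $M$ and $\eps>0$, there is an arithmetic algorithm $\Gamma$ such that
\[
d_{\mathrm H}\big(\Gamma(V),\sigma(H_V)\big)\le\eps\qquad\text{for all }V\in\Omega_{\omega,M}.
\]
\end{enumerate}
The outputs are finite unions of points and horizontal half-lines.
\end{theorem}

Our second result concerns the cost. Put $\gamma(V)=\sup\im\sigma(H_V)$. Let $n_{\mathrm H}(\eps)$ and $n_{\mathrm{AW}}(\eps)$ be the least number of point values with which some algorithm, possibly adaptive, finds $\sigma(H_V)$ to accuracy $\eps$ in the respective distance for all $V\in\Sch_{p,M}$. Define $n_\gamma(\eps)$ in the same way for $\gamma(V)$. Write $\Tow_0(x)=x$ and $\Tow_{j+1}(x)=\exp\Tow_j(x)$.

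\begin{theorem}[Cost]\label{thm:cost}
Let $p>d\ge1$ and $M>0$. There are $c,C>0$ such that the following hold for small $\eps$, where $x_\eps=\eps^{-c}$ for odd $d$ and $x_\eps=\eps^{-c/\log\log(1/\eps)}$ for even $d$.
\begin{enumerate}[(i)]
\item $\Tow_{\lfloor d/2\rfloor}(x_\eps)\le n_{\mathrm H}(\eps)\le\Tow_{d-1}(\eps^{-C})$.
\item $\Tow_{\lfloor d/2\rfloor}(x_\eps)\le n_\gamma(\eps)\le\Tow_{\lfloor d/2\rfloor}(\eps^{-C})$.
\item If $d\ge5$, then $c(\log1/\eps)^{d/2}\le\log n_{\mathrm{AW}}(\eps)\le C(\log1/\eps)^{d/2}$.
\end{enumerate}
\end{theorem}

Thus a tower whose height grows linearly with $d$ is necessary and sufficient, however small $M$ is. The height is determined exactly in (ii) for all $d$, and in (i) for $d\le2$. We do not determine the exact height in (i) for $d\ge3$.

The main analytic result is a resolvent bound that is uniform in the energy.

\begin{theorem}[Resolvent bound]\label{thm:res}
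Let $V\in\Omega_{\omega,M}$ and $0<\eps\le1$.
\begin{enumerate}[(i)]
\item There is $G(\eps)\ge1/\eps$, depending only on $\eps,d,\omega,M$, such that
\[
\|(H_V-z)^{-1}\|\le G(\eps)\qquad\text{whenever }\dist(z,\sigma(H_V))\ge\eps .
\]
In the H\"older case one can take $G(\eps)=\Tow_{d-1}(C\eps^{-C})$ with $C=C(d,\omega,M)$.
\item In the H\"older case, $\|(H_V-z)^{-1}\|\le\Tow_{\lfloor d/2\rfloor}(C\eps^{-C})$ if $\im z\ge\gamma(V)+\eps$.
\end{enumerate}
\end{theorem}

\subsection{The Solvability Complexity Index Hierarchy}
In the hierarchy of \cite{Hansen,BCHNS}, a problem is in $\Delta_2$ if it can be solved in one limit, and in $\Delta_1$ if the error is also controlled. The classes $\Pi_1$ and $\Sigma_1$ each require control of just one inclusion. In these terms the comparison is as follows.
\begin{center}
\begin{tabular}{lll}
 & \cite{BMR}, in $d_{\mathrm{AW}}$ & Theorem \ref{thm:main}, in $d_{\mathrm H}$\\[1mm]
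no a priori bounds & $\Sch\in\Delta_2$ & $\Omega^{\mathrm{uc}}\in\Delta_2$\\
a priori bounds & $\Sch_{p,M}\in\Pi_1$ & $\Omega_{\omega,M}\in\Delta_1$
\end{tabular}
\end{center}
Since $d_{\mathrm{AW}}\le d_{\mathrm H}$, we obtain $\Sch_{p,M}\in\Delta_1\subset\Sigma_1$ in the setting of \cite{BMR}. The first row cannot be improved to $\Delta_1$. Indeed, a smooth real potential can vanish wherever an algorithm samples $V=0$ and still have mean $-1$, and then $\inf\sigma(H_V)\le-1$.

The use of smallest singular values and of a known resolvent bound to control errors is due to \cite{Hansen,BCHNS,CH}. For non-normal operators such a bound is a hypothesis in those works. Here it is supplied by Theorem \ref{thm:res}. Related recent results are two-sided error control for normal discrete operators of finite local complexity \cite{HMT}, convergent spectral enclosures for band-dominated matrices \cite{CCL}, and verified eigenvalues of non-Hermitian operators \cite{DCW}.

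\subsection{Periodic Operators}
The high-energy analysis of selfadjoint periodic operators rests on a reduction to finite resonant blocks \cite{PS,BLM}. We use this reduction, with Bourgain's clusters of lattice points \cite{Bourgain,BM}. For complex potentials it does not suffice, because a small remainder may destroy part of the spectrum of a non-normal block model. Determinant estimates prevent this at bounded energies, but they deteriorate as the density of eigenvalues grows.

Two further arguments overcome this. First, for a fixed quasimomentum there are many horizontal lines on which all high-energy blocks have uniformly bounded resolvent. This uses the rationality of the lattice. Second, we average the eigenvalue count between two such lines over a tiny ball of quasimomenta. This shows that a block eigenvalue between the lines forces true spectrum nearby. The count is localized with a Gaussian, a device familiar from resonance theory \cite{TZ}.

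The lower bounds use potentials with one-sided Fourier support, whose spectrum is $[0,\infty)$ by work of Gasymov \cite{Gasymov} and Veliev \cite{Veliev}. We build nested Jordan chains for them, gaining one exponential for every two dimensions.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the setting and Section \ref{sec:blocks} contains the block reduction. Theorem \ref{thm:res} is proved in Section \ref{sec:res}. Section \ref{sec:alg} proves Theorem \ref{thm:main} and the upper bounds of Theorem \ref{thm:cost}, and Section \ref{sec:lower} proves the lower bounds.

\section{The Computational Problem}\label{sec:prelim}

\subsection{Definitions}
An \emph{algorithm} reads finitely many values of $V$. Each sample point, and the decision to stop, may depend on the values already read. The output depends only on the values read. The algorithm is \emph{arithmetic} if it uses finitely many arithmetic operations and comparisons. Our lower bounds do not need this restriction. For nonempty closed $A,B\subset\C$ put $e(z)=|\dist(z,A)-\dist(z,B)|$. Then
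\[
d_{\mathrm H}(A,B)=\sup_{z\in\C}e(z),\qquad
d_{\mathrm{AW}}(A,B)=\sum_{j\ge1}2^{-j}\min\Big\{1,\sup_{|z|<j}e(z)\Big\}.
\]
All our spectra are at finite Hausdorff distance from $[0,\infty)$, by Corollary \ref{cor:stab}.

From now on the period is $2\pi$. This rescaling multiplies all spectra by a constant. It changes $d_{\mathrm H}$, and $\log(1/d_{\mathrm{AW}})$ when $d_{\mathrm{AW}}$ is small, by bounded factors, so the theorems are unaffected.

Until Section \ref{sec:lower} we let $V\in\Omega_{\omega,M}$ and assume $M\ge1$. Positive constants $c,C$ depend only on $d,\omega,M$. The symbol $\pp$ denotes a nondecreasing function on $[1,\infty)$ that depends only on $d,\omega,M$ and \emph{has the form $Cx^C$ in the H\"older case}. All of these may change from line to line.

For a closed operator $A$ put
\[
s(A,z)=\min\{1,\|(A-z)^{-1}\|^{-1}\},
\]
with $s=0$ on $\sigma(A)$. Then $|s(A+B,w)-s(A,z)|\le\|B\|+|w-z|$.

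\subsection{Floquet--Bloch transform}
A \emph{flat} is a set $X=k+(U\cap\Z^d)$, where $k\in\R^d$ and $U=U_X$ is a subspace spanned by integer vectors. We put $\dim X=\dim U$. Let $H_X=D+V$ be the operator in $\ell^2(X)$ with matrix
\[
|k|^2\delta_{kk'}+\hat V(k-k').
\]
Its second term is a compression of multiplication by $V$, so has norm at most $M$. If $P_U$ is the orthogonal projection onto $U$, then $P_UX$ is a flat and
\begin{equation}\label{eq:shift}
H_X=H_{P_UX}+e_X,\qquad e_X=|k-P_Uk|^2\quad(k\in X).
\end{equation}
The Floquet--Bloch fibres of $H_V$ are $H(\theta)=H_{\theta+\Z^d}$. The direct integral decomposition (see \cite[Section 4.1]{BMR}) gives
\[
\sigma(H_V)=\bigcup_\theta\sigma(H(\theta)),\qquad
\nu(z):=s(H_V,z)=\inf_\theta s(H(\theta),z).
\]

\subsection{A determinant estimate}
Put $\kappa=20M$. Let $Q$ be an orthogonal projection of finite rank, and suppose that $\tilde R=(A+\kappa Q-z)^{-1}$ exists. Define
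\begin{equation}\label{eq:K}
K(z)=I-\kappa Q\tilde RQ\quad\text{on }\operatorname{ran}Q,\qquad F(z)=\det K(z).
\end{equation}
The zeros of $F$ are the eigenvalues of $A$, with algebraic multiplicity \cite[IV.6]{Kato}. Away from them,
\begin{equation}\label{eq:Kinv}
K^{-1}=I+\kappa Q(A-z)^{-1}Q,\qquad (A-z)^{-1}=\tilde R+\kappa\tilde RQK^{-1}Q\tilde R .
\end{equation}

\begin{lemma}\label{lem:det}
Let $A=D+B$, where $D$ is selfadjoint with compact resolvent and $\|B\|\le M$. Let $E\in\R$, let $Q$ be the spectral projection of $D$ for $[E-10M,E+10M]$, and let $N=\rank Q$. Then:
\begin{enumerate}[(i)]
\item $\|(A+\kappa Q-z)^{-1}\|\le1/M$ for $|z-E|\le8M$;
\item $A$ has at most $CN$ eigenvalues in $|z-E|\le5M$;
\item $s(A,z)\ge(\eps/2)^{C(N+1)}$ if $\re z=E$, $0<\eps\le1$ and $\dist(z,\sigma(A))\ge\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $D+\kappa Q$ has no spectrum in $(E-10M,E+10M)$. Hence $\|K\|\le21$ and $|F|\le21^N$ on $|z-E|\le8M$. By \eqref{eq:Kinv}, $|F(E+2iM)|\ge21^{-N}$. Jensen's formula gives (ii).

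Let $b$ be the Blaschke product of the large disc formed with the zeros counted in (ii). Harnack's inequality for $\log(21^N|b/F|)$ gives $|F|\ge e^{-CN}|b|$ on $|z-E|\le2M$. Each factor of $b(z)$ has modulus at least $\eps/(16M)$. Since $\|K^{-1}\|\le\|K\|^{N-1}/|F|$, (iii) follows from \eqref{eq:Kinv} if $|\im z|\le2M$. Otherwise $s(A,z)=1$.
\end{proof}

For $A=H_X$ we have $N\le C\max(1,E)^{d/2}$, and $N\le C$ if $\dim X\le1$.

\section{Reduction to Finite Blocks}\label{sec:blocks}

\subsection{Clusters}
Let $\rho\ge2$. Two points $k,k'$ of a flat $X$ are \emph{linked} if
\[
|k-k'|\le\rho\quad\text{and}\quad\big||k|^2-|k'|^2\big|\le\rho .
\]
The connected components $Y$ of this graph are the \emph{clusters} of $X$. Let $U_Y$ be the span of $Y-Y$ and put $\dim Y=\dim U_Y$. Note that $Y$ is also a cluster of the flat $Y+(U_Y\cap\Z^d)\subset X$, which has dimension $\dim Y$.

Suppose that $U$ has a basis of integer vectors $q_i$ of length at most $\rho$, as every $U_Y$ does. There are at most $\rho^C$ such subspaces. The Gram determinant $m$ of the basis is an integer in $[1,\rho^{2d}]$. Cramer's rule and the volume formula for the distance to $U$ give
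\begin{equation}\label{eq:gram}
\begin{gathered}
|P_Uk|\le d\rho^{d-1}\max_i|k\cdot q_i|,\qquad P_U\Z^d\subset m^{-1}(U\cap\Z^d),\\
\dist(q,U)\ge\rho^{-d}\quad\text{for }q\in\Z^d\setminus U .
\end{gathered}
\end{equation}
The next lemma is a form of Bourgain's cluster lemma \cite{Bourgain,BM}. We include the proof to show that it is uniform in the quasimomentum.

\begin{lemma}\label{lem:cluster}
There is $\ell=\ell(d)$ such that $|k-k'|$, $\big||k|^2-|k'|^2\big|$ and $|P_{U_Y}k|$ are at most $\rho^\ell$ for every cluster $Y$ and all $k,k'\in Y$.
\end{lemma}

\begin{proof}
If $k'$ and $k'+q$ are linked, then $|k'\cdot q|\le\rho^2$. Hence for every $k$,
\begin{equation}\label{eq:link}
|k\cdot q|\le\rho^2+\rho|k-k'|.
\end{equation}
Let $L_r$ be the supremum of the number of points in a path of distinct, successively linked points whose steps span a space $U$ of dimension at most $r$. Then $L_0=1$. Suppose that such a path has more than $L_{r-1}$ points. The steps between any $L_{r-1}+1$ consecutive points span $U$. By \eqref{eq:gram} and \eqref{eq:link}, $|P_Uk|\le C\rho^{d+1}L_{r-1}$ at every point of the path. The points $P_Uk$ are $1$-separated, so $L_r\le(C\rho^{d+1}L_{r-1})^d$. Thus $L_d\le\rho^C$, which gives the first two bounds. The third follows from \eqref{eq:gram} and \eqref{eq:link}.
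\end{proof}

\subsection{Normal form}

\begin{lemma}\label{lem:nf}
Let $0<\delta\le1/10$. There is $\rho\le\pp(1/\delta)$, independent of $V$, and a matrix $V'_{kk'}$ with the following properties. It depends only on $k-k'$ and $|k|^2-|k'|^2$, vanishes unless $k,k'$ are linked, and has norm at most $M$ on each flat. Write $A_Y=D+V'$ in $\ell^2(Y)$.
\begin{enumerate}[(i)]
\item For every flat $X$ there are $J,B$ with $\|J^{\pm1}-I\|\le\delta$, $\|B\|\le\delta$ and $JH_XJ^{-1}=\bigoplus_YA_Y+B$, where $Y$ runs over the clusters of $X$. In particular,
\begin{equation}\label{eq:nf}
\big|s(H_X,z)-\inf_Ys(A_Y,z)\big|\le4\delta .
\end{equation}
\item Choose a point $k_Y$ in each cluster of $\theta+\Z^d$. For $\tau\in\R^d$ with $|\tau|\le1/\pp(1/\delta)$, the operator $H(\theta+\tau)$ is similar to $\bigoplus_Y(A_Y+2\tau\cdot k_Y)+B_\tau$, where $\|B_\tau\|\le2\delta$.
\end{enumerate}
\end{lemma}

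\begin{proof}
Take a Schwartz function $\psi\ge0$ with integral $1$ such that $\hat\psi(u)=\int\psi(t)e^{itu}dt$ is supported in $[-1,1]$. The function $\Psi(t)=\mathbf 1_{t>0}-\int_{-\infty}^t\psi$ is integrable, and $-iu\hat\Psi(u)=1-\hat\psi(u)$. For $T\ge1$ put
\[
V^\sharp=\int\psi(t)e^{itD/T}Ve^{-itD/T}dt,\qquad
S=-\frac iT\int\Psi(t)e^{itD/T}Ve^{-itD/T}dt .
\]
Then $V^\sharp_{kk'}=\hat V(k-k')\hat\psi((|k|^2-|k'|^2)/T)$, $\|V^\sharp\|\le M$, $\|S\|\le C/T$ and $[D,S]=V-V^\sharp$. So $J=I+S$ preserves the domain of $D$, and $JH_X=DJ+V^\sharp+SV$. With $T=C/\delta$ we obtain $\|J^{\pm1}-I\|\le\delta$ and
\[
\|JH_XJ^{-1}-D-V^\sharp\|\le\delta/2 .
\]

Let $V_\rho$ be the Fej\'er mean of degree $\lfloor\rho/d\rfloor$ in each variable, where $\rho\ge T$. Put $V'=V_\rho^\sharp$ and $f=V-V_\rho$. For (i) it remains to arrange $\|f^\sharp\|\le\delta/2$. By compression it suffices to treat $X=\theta+\Z^d$.

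Let $P_j$ be the spectral projection of $D$ for $[jT,(j+1)T)$. The operator $f^\sharp$ is block tridiagonal with respect to the $P_j$, so $\|f^\sharp\|\le3\sup_j\|fP_j\|$. We have $|f|\le2M$. Outside the $a$-neighbourhood $\mathcal N_a$ of the cell faces, $|f|\le\omega(da)+C/(a\rho)$. A line parallel to a coordinate axis contains at most $C\sqrt T$ points of $X$ with $jT\le|k|^2<(j+1)T$. Apply Cauchy--Schwarz in that coordinate and Parseval's identity in the others. This gives $\|\mathbf 1_{\mathcal N_a}P_j\|^2\le Ca\sqrt T$. Therefore
\[
\|f^\sharp\|\le C\big(\omega(da)+(a\rho)^{-1}+a^{1/2}T^{1/4}\big).
\]
Choosing first $a$ and then $\rho$ proves (i).

For (ii), apply (i) to $\theta+\tau+\Z^d$ and identify $k+\tau$ with $k$. For $k\in Y$ we have $|k+\tau|^2=|k|^2+2\tau\cdot k_Y+O(|\tau|\rho^\ell)$. Each entry of $V'$ changes by $O(|\tau|\rho)$, and only $O(\rho^d)$ entries change in each row or column.
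\end{proof}

\begin{lemma}[Horizontal translation]\label{lem:trans}
Let $0<\delta\le1/10$. There is an integer $E_*(\delta)\le\pp(1/\delta)$ such that
\[
\nu(x'+iy)\le s(H_X,x+iy)+8\delta
\]
for every flat $X$ and all $x'\ge E_*$, provided that $\dim X<d$ or $x\ge E_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:nf} it suffices to show $\nu(x'+iy)\le s(A_Y,x+iy)+4\delta$ for each cluster with $s(A_Y,x+iy)<1$. Such a cluster contains a point $k$ with $\big||k|^2-x\big|\le M+1$. For large $E_*$ the hypothesis and Lemma \ref{lem:cluster} give $U:=U_Y\ne\R^d$. Put $Y'=P_UY+\xi$, where $\xi\perp U$ and
\[
|\xi|^2=x'-x+|k|^2-|P_Uk|^2\ge E_*/2 .
\]
Then $A_{Y'}=A_Y+x'-x$. By \eqref{eq:nf} it remains to choose the direction of $\xi$ so that $Y'$ is a cluster of the coset of $\Z^d$ that contains it.

Links with step in $U$ are the same for $Y'$ as for $Y$. There are at most $(3\rho)^d$ other possible steps $q$, and each has $\dist(q,U)\ge\rho^{-d}$. A union bound on the unit sphere of $U^\perp$ gives a direction with $|\xi\cdot q|\ge c\rho^{-2d}|\xi|$ for all of them. For $k'\in Y'$ we then have $\big||k'+q|^2-|k'|^2\big|\ge c\rho^{-2d}|\xi|-\rho^C>\rho$ if $E_*$ is large.
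\end{proof}

\section{The Resolvent Bound}\label{sec:res}

\subsection{Good horizontal lines}

\begin{lemma}\label{lem:lines}
For $0\le r<d$ and $0<\eps\le1$ there is $g_r=g_r(\eps)\ge2/\eps$, independent of $V$, with the following property. For all $\theta\in\R^d$ and $y_*\in\R$ there is $y$ with $|y-y_*|\le\eps-1/g_r$ such that
\[
s(H_X,x+iy)\ge1/g_r\quad\text{for all }x\in\R\text{ and all flats }X\subset\theta+\Z^d\text{ with }\dim X\le r .
\]
One can take $g_0=2/\eps$, $g_1=\pp(g_0)$ and $g_r=\exp\pp(g_{r-1})$ for $r\ge2$.
\end{lemma}

\begin{proof}
For $r=0$ we have $H_X=|k|^2+\hat V(0)$, and one of $y_*\pm\eps/2$ works. Suppose that $y'$ and $g=g_{r-1}$ work for $r-1$. We shall choose $y$ with $|y-y'|\le1/(2g)$ and take $g_r\ge4g$. Apply Lemma \ref{lem:nf} with $\delta=1/(32g)$. By \eqref{eq:nf} for the flat spanned by $Y$, every cluster with $\dim Y<r$ satisfies $s(A_Y,x+iy)\ge3/(8g)$.

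Let $\dim X=r$. If $X$ has no cluster of dimension $r$, then \eqref{eq:nf} gives $s(H_X,x+iy)\ge1/(4g)$. Otherwise $U=U_X$ has a basis of integer vectors of length at most $\rho$. On every cluster of dimension $r$ we have $|k|^2\le e_X+\rho^{2\ell}$. So the bound $1/(4g)$ still holds when $x-e_X\ge x_1:=\rho^{2\ell}+M+1$.

By \eqref{eq:shift} it remains to treat $H_{P_UX}$ for $x\le x_1$. For fixed $\theta$, the inclusion in \eqref{eq:gram} shows that at most $\rho^C$ different flats $P_UX$ occur. By Lemma \ref{lem:det}(ii), their operators have altogether at most $\pp(g)$ eigenvalues with real part at most $x_1+1$. Choose $y$ at distance at least $1/\pp(g)$ from the imaginary parts of these eigenvalues. Lemma \ref{lem:det}(iii) gives the lower bound $\pp(g)^{-C(N+1)}$. Here $N\le\pp(g)$, and $N\le C$ if $r=1$.
\end{proof}

\subsection{High energies}

\begin{prop}\label{prop:high}
Let $0<\eps\le1$ and $g=g_{d-1}(\eps/40)$. There is $E_0\le\pp(g)$ such that $\nu(z_0)\ge1/(4g)$ whenever $\re z_0\ge E_0$ and $\dist(z_0,\sigma(H_V))\ge\eps$.
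\end{prop}

\begin{proof}
Write $z_0=E+iy_0$. We may assume $|y_0|\le M+1$. Fix $\theta$; we must bound $s(H(\theta),z_0)$. Apply Lemma \ref{lem:nf} with $\delta=c_0g^{-20}$, where $c_0$ is a small constant. The constants $c,C$ below do not depend on $c_0$. We take $E\ge\pp(g)$ so large that $E^{1/8}\ge2(\rho^\ell+M+3)$ and that Lemma \ref{lem:nf}(ii) applies for $|\tau|\le E^{-1/4}$. Every cluster of $\theta+\Z^d$ with $|k_Y|^2\ge E/2$ then has $\dim Y<d$.

\step{1}{the strip}
Lemma \ref{lem:lines} gives heights $y_\pm$ within $\eps/40$ of $y_0\pm\eps/20$. Put
\[
w=\tfrac12(y_+-y_-)\ge2/g,\qquad z_c=E+\tfrac i2(y_++y_-),\qquad\eta=1/(8g).
\]
In the rest of the proof we write $z=z_c+x+iy$ and set
\[
\mathcal R=\{|x|\le5w,\ |y|\le w+\eta\},\qquad
\mathcal B=\{z\in\mathcal R:|y|\ge w-\eta\}.
\]
All points of $\mathcal R$ are at distance less than $\eps$ from $z_0$. So no fibre has spectrum in $\mathcal R$.

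Let $\dim Y<d$. By \eqref{eq:nf},
\begin{equation}\label{eq:bands}
s(A_Y,z)\ge1/(2g)\qquad\text{for all }x\in\R\text{ and }w-\eta\le|y|\le w+\eta .
\end{equation}
Let $\mathcal K_Y$ be the sum of the generalized eigenspaces of $A_Y$ for eigenvalues in the strip $|y|<w$, and let $m_Y=\dim\mathcal K_Y$. With respect to $\mathcal K_Y\oplus\mathcal K_Y^\perp$,
\[
A_Y=\begin{pmatrix}A_Y'&B_Y\\0&A_Y''\end{pmatrix}.
\]
Since $\|A_Y-A_Y^*\|\le2M$, we have $\|\im A_Y'\|\le M$ and $\|B_Y\|\le2M$. The resolvent of $A_Y''$ is a corner of that of $A_Y$. It is holomorphic in $|y|\le w+\eta$ and vanishes at infinity. The maximum principle gives
\begin{equation}\label{eq:corner}
\|(A_Y''-z)^{-1}\|\le2g\qquad\text{for all }x\in\R\text{ and }|y|\le w+\eta .
\end{equation}

For $t\le E/2$ let $N(t)$ be the sum of $m_Y$ over the clusters with $\big||k_Y|^2-E\big|\le t$. Suppose that $N(E^{1/8})=0$. Then $s(A_Y,z_0)\ge1/(2g)$ for the clusters in this sum, by \eqref{eq:corner}, and $s(A_Y,z_0)=1$ for all others. So \eqref{eq:nf} gives the required bound. We assume from now on that $N(E^{1/8})\ge1$, and derive a contradiction.

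\step{2}{a random quasimomentum}
We have $N(E^{1/4})\le CE^{d/2}$. Between $E^{1/8}$ and $E^{1/4}$ there are at least $c\log E$ successive scales of ratio $8$. Hence there is $\Lambda\in[E^{1/8},E^{1/4}/8]$ with
\begin{equation}\label{eq:doubling}
1\le N(\Lambda)\le N(8\Lambda)\le CN(\Lambda).
\end{equation}
Call $Y$ \emph{near} if $\big||k_Y|^2-E\big|\le8\Lambda$, and \emph{far} otherwise.

Fix a smooth radial probability density on $\R^d$ that is positive in the open unit ball and zero outside. Let $\tau$ be $2\Lambda E^{-1/2}$ times a random vector with this density, and put $t_Y=2\tau\cdot k_Y$. Then $t_Y$ has density
\[
\phi_Y(t)=\Lambda_Y^{-1}\phi(t/\Lambda_Y),\qquad\Lambda_Y=4\Lambda|k_Y|E^{-1/2},
\]
where $\phi$ is a fixed smooth function, positive exactly on $(-1,1)$. For near clusters, $3\Lambda\le\Lambda_Y\le5\Lambda$.

For far clusters, $\big||k_Y|^2+t_Y-E\big|\ge3\Lambda$. Indeed, $|t_Y|\le5\Lambda$ if $|k_Y|\le\frac54\sqrt E$. Otherwise $|k_Y|^2-E\ge\frac14|k_Y|\sqrt E$ and $|t_Y|\le|k_Y|$. So $s(A_Y+t_Y,z)=1$ on $\mathcal R$ for far clusters.

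\step{3}{two determinants}
For near $Y$ let $Q_Y$ be the spectral projection of $\re A_Y'+t_Y$ for $[E-10M,E+10M]$, extended by zero on $\mathcal K_Y^\perp$. For far $Y$ let $Q_Y=0$. Put $Q=\bigoplus Q_Y$ and $n=\rank Q$. Since $\phi_Y\le C/\Lambda$ for near $Y$, \eqref{eq:doubling} gives
\begin{equation}\label{eq:rank}
\mathbb E\,n\le CN(\Lambda)/\Lambda .
\end{equation}

Fix $\tau$ and let $A_0=\bigoplus(A_Y+t_Y)$ and $A_1=A_0+B_\tau$. Note that $|z-E|\le3M$ on $\mathcal R$. Lemma \ref{lem:det}(i) for $A_Y'+t_Y$, the triangular form and \eqref{eq:corner} give $\|(A_0+\kappa Q-z)^{-1}\|\le7g$ on $\mathcal R$. By \eqref{eq:bands}, $\|(A_0-z)^{-1}\|\le2g$ on $\mathcal B$. Twice these bounds hold for $A_1$.

Define $K_j,F_j$ by \eqref{eq:K} with $A=A_j$. Then $\|K_j\|\le Cg$ and $\|K_1-K_0\|\le Cg^2\delta$ on $\mathcal R$. By \eqref{eq:Kinv}, $\|K_j^{-1}\|\le Cg$ on $\mathcal B$. Hence
\begin{equation}\label{eq:close}
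\big|\log|F_0/F_1|\big|\le Cng^3\delta\qquad\text{on }\mathcal B .
\end{equation}

The function $v=n\log(Cg)-\log|F_j|$ is nonnegative and superharmonic on $\mathcal R$, and $v\le2n\log(Cg)$ on $\mathcal B$. A nonnegative superharmonic function $u$ on the unit disc satisfies $\int u\le4\pi(1-|a|)^{-2}u(a)$ for $|a|<1$. This is the mean value inequality after a M\"obius transformation. We apply it to discs of radius $w+\eta$ centred on the line $y=0$, taking the point $a$ at height $w$. At most $Cg$ such discs in $\mathcal R$ cover $\mathcal R_1=\{|x|\le3w,\ |y|\le w\}$. Therefore
\begin{equation}\label{eq:L1}
\int_{\mathcal R_1}\big|\log|F_j|\big|\le Cng^4,\qquad j=0,1 .
\end{equation}

\step{4}{counting eigenvalues}
Let $\beta=\frac14\log(1/\delta)$ and
\[
\varphi(z)=\chi_1(x)\chi_2(y)\,e^{-\beta(x+iy)^2/w^2}.
\]
Here $\chi_1,\chi_2$ are smooth, take values in $[0,1]$, and have derivatives of order $j\le2$ bounded by $Cg^j$. They equal $1$ for $|x|\le2w$ and $|y|\le w-\eta$, and vanish for $|x|\ge3w$ and $|y|\ge w$, respectively.

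The Gaussian is holomorphic, so $\Delta\varphi$ is supported in the part of $\mathcal R_1$ where $z\in\mathcal B$ or $|x|\ge2w$. We have $|\Delta\varphi|\le C\beta g^2e^\beta$ everywhere, and $|\Delta\varphi|\le C\beta g^2e^{-3\beta}$ for $|x|\ge2w$.

Since $A_1$ is similar to $H(\theta+\tau)$, the function $F_1$ has no zeros in $\mathcal R$. The zeros of $F_0$ there are the points $\mu+t_Y\in\mathcal R$ with $Y$ near and $\mu\in\sigma(A_Y')$, counted with multiplicity. Thus
\[
\Sigma(\tau):=\sum_{Y\text{ near}}\ \sum_{\mu\in\sigma(A'_Y)}\varphi(\mu+t_Y)
=\frac1{2\pi}\int\Delta\varphi\,\log|F_0/F_1| .
\]
By \eqref{eq:close} and \eqref{eq:L1}, $|\Sigma(\tau)|\le C\beta g^6(e^\beta\delta+e^{-3\beta})n$. With \eqref{eq:rank} this gives
\begin{equation}\label{eq:upper}
|\mathbb E\,\Sigma|\le C\beta g^6\delta^{3/4}N(\Lambda)/\Lambda .
\end{equation}

We now compute the expectation directly. Let $\mu\in\sigma(A_Y')$ and $y=\im(\mu-z_c)$, so that $|y|<w-\eta$. Since $|\phi_Y'|\le C\Lambda^{-2}$,
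\begin{align*}
\mathbb E\,\varphi(\mu+t_Y)&=\int\chi_1(x)e^{-\beta(x+iy)^2/w^2}\phi_Y(E-\re\mu+x)\,dx\\
&=w\,\phi_Y(E-\re\mu)\big(\sqrt{\pi/\beta}+O(e^{-3\beta})\big)+O(e^\beta\Lambda^{-2}).
\end{align*}
For small $c_0$ the bracket has real part at least $\beta^{-1/2}$. The factor $\phi_Y(E-\re\mu)$ is nonnegative. It is at least $c/\Lambda$ if $\big||k_Y|^2-E\big|\le\Lambda$, because then $|E-\re\mu|\le\Lambda+\rho^\ell+M\le\frac23\Lambda_Y$. Summing and using \eqref{eq:doubling}, we get
\[
\re\mathbb E\,\Sigma\ge\big(cw\beta^{-1/2}-Ce^\beta/\Lambda\big)N(\Lambda)/\Lambda .
\]
Comparison with \eqref{eq:upper} yields
\[
cg^{-1}\beta^{-1/2}\le C\beta g^6\delta^{3/4}+C\delta^{-1/4}E^{-1/8}.
\]
Since $\delta=c_0g^{-20}$, this is false for small $c_0$ and $E\ge\pp(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}

\begin{proof}[Proof of part (i)]
For $d=1$, Lemma \ref{lem:det}(iii) applies with $N\le C$ at every energy. For $d\ge2$, use Proposition \ref{prop:high} if $\re z\ge E_0$, and Lemma \ref{lem:det}(iii) with $N\le CE_0^{d/2}$ otherwise. This gives $G(\eps)=\exp\pp(g_{d-1}(\eps/40))$. In the H\"older case, the recursion in Lemma \ref{lem:lines} gives $g_r(\eps)\le\Tow_{r-1}(C\eps^{-C})$ for $r\ge1$.
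\end{proof}

\begin{proof}[Proof of part (ii)]
Write $\gamma=\gamma(V)\in[-M,M]$. We first note that $\im\lambda\le\gamma$ for every flat $X$ and every $\lambda\in\sigma(H_X)$. This is clear if $\dim X=d$. Otherwise Lemma \ref{lem:trans} shows that $\nu$ takes arbitrarily small values on the line $\im z=\im\lambda$, and part (i) applies.

Let $h_r(\eps)\ge1/\eps$ denote a bound for $1/s(H_X,z)$ over all $\dim X\le r$ and $\im z\ge\gamma+\eps$. Lemma \ref{lem:det}(iii) gives $h_0,h_1\le C\eps^{-C}$. It suffices to show that one can take
\[
h_r(2\eps)=\exp\pp(h),\qquad h=h_{r-2}(\eps),\quad r\ge2 .
\]
Let $\dim X\le r$ and $z_0=E+iy_0$. We may assume $\gamma+2\eps\le y_0\le2M$. Apply Lemma \ref{lem:nf} with $\delta=1/(16h)$ and put $A=JH_XJ^{-1}$. Let $Q$ be the coordinate projection onto those $k\in X$ that lie in a cluster of dimension at least $r-1$ and satisfy $\big||k|^2-E\big|\le10M$.

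We claim that $n=\rank Q\le\rho^C$. There are at most $\rho^C$ choices of $U=U_Y$, and $|P_Uk|\le\rho^\ell$. This settles the case $U=U_X$. Otherwise let $e$ be a unit vector spanning $U_X\ominus U$. Then $(k\cdot e)^2=|k|^2-e_X-|P_Uk|^2$ lies in an interval of length $\rho^C$. By \eqref{eq:gram} the distinct values of $k\cdot e$ are $\rho^{-d}$-separated. So there are at most $\rho^C$ values, each taken by at most $\rho^C$ of the points counted. This proves the claim.

Consider the disc with centre $E+3iM$ and radius $3M-\gamma-\eps$. There $s(A+\kappa Q,z)\ge1/(2h)$. To see this, use \eqref{eq:nf} for clusters of dimension at most $r-2$, and Lemma \ref{lem:det}(i) for the others. So the determinant $F$ of \eqref{eq:K} satisfies $|F|\le(Ch)^n$ in the disc. It has no zeros there, and $|F|\ge21^{-n}$ at the centre. The point $z_0$ lies in the disc at distance at least $\eps$ from its boundary. Harnack's inequality gives $|F(z_0)|\ge(Ch)^{-Cn/\eps}$, and \eqref{eq:Kinv} completes the proof.
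\end{proof}

\begin{corollary}[Stability]\label{cor:stab}
If $V,W\in\Omega_{\omega,M}$ and $\|V-W\|_\infty<1/G(\eps)$, then $d_{\mathrm H}(\sigma(H_V),\sigma(H_W))\le\eps$. Moreover, $d_{\mathrm H}(\sigma(H_V),[0,\infty))\le C$.
\end{corollary}

\begin{proof}
If $z\in\sigma(H_W)$, then $s(H_V,z)<1/G(\eps)$, so $\dist(z,\sigma(H_V))<\eps$. The same holds with $V$ and $W$ exchanged. For the last claim, pass from $0$ to $V$ along $tV$ in a bounded number of steps.
\end{proof}

\section{The Algorithm}\label{sec:alg}

\subsection{Construction}
Let $1/\delta\ge100$ be an integer. Divide the period cell into equal small cubes, and let $W$ be the periodic step function that agrees with $V$ at their centres. With at most $\pp(1/\delta)$ samples we get $\|V-W\|_\infty\le\delta$. No other samples are used.

Fix $z$. For $\theta\in[0,1]^d$, split the fibre of $H_W$ according to whether $k=\theta+q$ has $|q|\le R$ or $|q|>R$. Choose $R$ so that $|k|^2\ge|z|+C/\delta$ in the second part. Write the fibre minus $z$ as a block matrix $(T_{ij})$. Then $\|T_{22}^{-1}\|\le c\delta$ with $c$ as small as we wish, and $\|T_{12}\|,\|T_{21}\|\le M$. Block Gaussian elimination, with factors within $cM\delta$ of the identity, reduces $(T_{ij})$ to
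\[
(T_{11}-T_{12}T_{22}^{-1}T_{21})\oplus T_{22}.
\]
So replacing the fibre by its finite section changes $s(\cdot,z)$ by at most $\delta$.

The finite section is $CR$-Lipschitz in $\theta$. Its potential entries are linear combinations of the samples with known coefficients. We restrict $\theta$ to a fine rational grid and approximate these coefficients by rationals. This gives finitely many computable matrices $A_j$ with
\[
\big|\nu(z)-\min_js(A_j,z)\big|\le3\delta .
\]
We \emph{accept} $z$ if $\min_js(A_j,z)\le12\delta$. This is decided by testing the matrices $(A_j-z)^*(A_j-z)-144\delta^2$ for positive definiteness with Sylvester's criterion. Every $z$ with $\nu(z)\le9\delta$ is accepted, and every accepted $z$ has $\nu(z)\le15\delta$.

\begin{de}[Main Algorithm]
Let $E_*=E_*(\delta)$ be as in Lemma \ref{lem:trans}. The set $\Gamma_\delta(V)$ consists of the accepted points $z\in\delta(\Z+i\Z)$ with $-M-1\le\re z\le E_*$ and $|\im z|\le M+1$, together with the half-lines $z+[0,\infty)$ for those of them with $\re z=E_*$.
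\end{de}

\begin{lemma}\label{lem:alg}
Every point of $\sigma(H_V)$ is within $\delta$ of $\Gamma_\delta(V)$, and $\nu\le23\delta$ on $\Gamma_\delta(V)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\sigma(H_V)$. If $\re\lambda\le E_*$, the nearest grid point is accepted. Otherwise Lemma \ref{lem:trans} gives $\nu(E_*+i\im\lambda)\le8\delta$. The grid point nearest to $E_*+i\im\lambda$ is then accepted, and its half-line passes within $\delta$ of $\lambda$. The same lemma gives $\nu\le15\delta+8\delta$ on each half-line.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For part (ii), take $23\delta<1/G(\eps)$ and combine Lemma \ref{lem:alg} with Theorem \ref{thm:res}(i).

For part (i), let $W_n$ be the piecewise multilinear interpolant of $V$ at the centres of $n^d$ equal subcubes, continued up to the faces as a constant in the normal directions. From the samples we compute an integer $L$ that bounds $|W_n|$ and the Lipschitz constant of $W_n$ in the cell. We apply part (ii) to $W_n$ with $\omega(t)=Lt$, $M=L$ and $\eps=1/n$.

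Since $W_n\to V$ uniformly in the open cell, $V$ and all the $W_n$ belong to a single class $\Omega_{\omega',M'}$. Corollary \ref{cor:stab} gives $d_{\mathrm H}(\sigma(H_{W_n}),\sigma(H_V))\to0$. The algorithm does not need to know $\omega'$ or $M'$. \qed

\subsection{Proof of the upper bounds in Theorem \ref{thm:cost}}
On $\Sch_{p,M}$ the algorithm $\Gamma_\delta$ reads at most $C\delta^{-C}$ values. So (i) follows from Theorem \ref{thm:res}(i). For (ii), output $\max\im\Gamma_\delta(V)$ and use Theorem \ref{thm:res}(ii). For (iii) we need a standard consequence of the circle method.

\begin{lemma}\label{lem:count}
If $d\ge5$ and $E\ge1$, then at most $CE^{d/2-1}$ points $k\in\theta+\Z^d$ satisfy $\big||k|^2-E\big|\le1$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
Majorize $\mathbf 1_{[-1,1]}$ by a nonnegative Schwartz function with Fourier transform supported in $[-1,1]$. The number of points is then at most
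\[
C\int_{-1}^1\prod_{j=1}^d|S_j(t)|\,dt,\qquad S_j(t)=\sum_{x\in\theta_j+\Z}e^{-x^2/E+2\pi itx^2}.
\]
By Dirichlet's theorem, $t=a/q+u$ with $(a,q)=1$, $q\le\sqrt E$ and $|u|\le1/(q\sqrt E)$. Put $\zeta=1/E-2\pi iu$, so that $\re(1/\zeta)\ge cq^2$. Apply Poisson summation in each residue class modulo $q$, and bound the Gauss sums by $\sqrt{2q}$. For some real $m_0$ this gives
\[
|S_j(t)|\le C(q|\zeta|)^{-1/2}\sum_{m\in\Z}e^{-c(m-m_0)^2}\le Cq^{-1/2}(1/E+|u|)^{-1/2}.
\]
So the integral is at most $CE^{d/2-1}\sum_qq^{1-d/2}$, and the series converges.
\end{proof}

Let $R=\lceil\log_2(2/\eps)\rceil$ and $|w|<R$. By Lemma \ref{lem:alg} and Corollary \ref{cor:stab},
\[
\dist(w,\Gamma_\delta(V))\le\dist(w,\sigma(H_V))+\delta\le R+C .
\]
So a point $z\in\Gamma_\delta(V)$ nearest to $w$ has $|z|\le2R+C$. If $\dist(z,\sigma(H_V))\ge\eps/2$, then Lemmas \ref{lem:det}(iii) and \ref{lem:count} give $\nu(z)\ge\exp(-CR^{d/2})$. This contradicts Lemma \ref{lem:alg} once $\log(1/\delta)$ is a large multiple of $R^{d/2}$. For such $\delta$ the two distance functions differ by at most $\eps/2$ on $|w|<R$. Hence $d_{\mathrm{AW}}(\Gamma_\delta(V),\sigma(H_V))\le\eps/2+2^{-R}\le\eps$. \qed

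\section{Towers of Exponentials Are Necessary}\label{sec:lower}

Fix $\mu\in(0,1/4)$ such that every smooth $2\pi$-periodic $W$ with $\|W\|_\infty,\|\nabla W\|_\infty\le2\mu$ belongs to the rescaled class $\Sch_{p,M}$. Constants now depend on $d,p,M$. Order $\Z^d$ by declaring $q\succ0$ if the last nonzero coordinate of $q$ is positive.

\subsection{Chains on a sphere}

\begin{de}
A \emph{chain} of energy $E$ consists of points $k_1\prec\dots\prec k_m$ in $\Z^d$ with $|k_j|^2=E$, and finitely supported weights $a_q\ge0$, indexed by $q\succ0$, with $\sum a_q|q|\le\mu$. For $0<\eps<1/4$ its \emph{gain} is
\[
\mathcal G=(2\eps)^{-m}\prod_{j=1}^{m-1}a_{k_{j+1}-k_j}.
\]
\end{de}

\begin{prop}\label{prop:fool}
Let $n\ge1$, and suppose that a chain with $m\ge2$ has gain $\mathcal G>Cn^2E^{(d+1)/2}$, with $C$ sufficiently large. Then every algorithm that reads at most $n$ values gives the same output on two potentials $V,W\in\Sch_{p,M}$ such that $\sigma(H_V)\subset[0,\infty)$, while $\sigma(H_W)$ contains a point $\lambda$ with $|\lambda-E|<1/2$ and $\im\lambda>\eps$.
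\end{prop}

\begin{proof}
Put $V_0=\sum a_pe^{ip\cdot x}$ and $R_0(z)=(z-D)^{-1}$. In any fibre, $(V_0R_0)^j$ is a sum of weighted shifts along increasing paths. Such a path visits distinct points, and the entries of $R_0$ tend to zero at infinity. So $\|(V_0R_0)^j\|^{1/j}\to0$, and
\begin{equation}\label{eq:neumann}
(z-D-\zeta V_0)^{-1}=\sum_{j\ge0}\zeta^jR_0(V_0R_0)^j\qquad(z\notin\sigma(D),\ \zeta\in\C).
\end{equation}
In particular $\sigma(H_{\zeta V_0})\subset[0,\infty)$. From now on we work in the fibre $\theta=0$, where $D$ has integer eigenvalues. Let $P$ be its eigenprojection for $E$, of rank $N\le CE^{d/2}$. Assume that the conclusion fails for some algorithm.

\step{1}{an invisible perturbation}
Fix $|\zeta|=1$. Let $x_1,\dots,x_n$ include all points at which the algorithm samples $V=\zeta V_0$. Put $q=k_m-k_1$, $w_j=e^{2iq\cdot x_j}$ and
\[
b(w)=\prod_{j=1}^n\frac{w_j-w}{(1+1/n)w_j-w},\qquad B(x)=e^{-iq\cdot x}\,b(e^{2iq\cdot x}).
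\]
On the closed unit disc $|b|\le1$ and $|b'|\le n^2$. Also $b(0)\ge1/e$. The function $B$ vanishes at every $x_j$, and $\|\nabla B\|_\infty\le6n^2\sqrt E$. For complex $t$ with $|t|\le t_0:=\mu/(6n^2\sqrt E)$, the potential $V+tB$ therefore lies in the class and gives the same output as $V$.

Since $\|V+tB\|_\infty<1/2$, the operator $D+V+tB$ has exactly $N$ eigenvalues $\lambda_j(t)$ in $|\lambda-E|<1/2$, and none on the boundary circle. By assumption $\im\lambda_j(t)\le\eps$. On this half-plane the function
\[
h(\lambda)=\Big(\frac{\lambda-E}{\lambda-E-2i\eps}\Big)^m
\]
has modulus at most $1$. So $\Phi(t)=\sum_jh(\lambda_j(t))$ is holomorphic and bounded by $N$ for $|t|\le t_0$. Hence $|\Phi'(0)|\le N/t_0$.

\step{2}{extracting the gain}
By \eqref{eq:neumann}, all $\lambda_j(0)$ equal $E$. Differentiating the Riesz integral for $\Phi$ and using cyclicity of the trace gives
\[
\Phi'(0)=\tr(T_\zeta B),\qquad
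T_\zeta=\frac1{2\pi i}\oint_{|z-E|=\eps}h'(z)(z-D-\zeta V_0)^{-1}dz .
\]
The operator $T_\zeta$ is entire in $\zeta$ and has rank at most $N$. By \eqref{eq:neumann}, its $(k',k)$ entry vanishes unless $k'\succeq k$. So $\tr(T_\zeta e^{ip\cdot x})=0$ for $p\succ0$. All frequencies of $B$ other than $-q$ are positive multiples of $q$. Therefore $\Phi'(0)=b(0)\tr(T_\zeta e^{-iq\cdot x})$, and
\[
|\tr(T_\zeta e^{-iq\cdot x})|\le eN/t_0\qquad\text{for all }|\zeta|=1 .
\]
This estimate no longer involves the sample points.

Near $E$ we have $h'(z)=m(-2i\eps)^{-m}(z-E)^{m-1}+O((z-E)^m)$. The function $R_0(V_0R_0)^{m-1}$ has a pole of order at most $m$, with coefficient $(PV_0P)^{m-1}$ at that order. So the coefficient of $\zeta^{m-1}$ in $T_\zeta$ is $m(-2i\eps)^{-m}(PV_0P)^{m-1}$. Cauchy's estimate gives
\[
(2\eps)^{-m}\sum_k\big((PV_0P)^{m-1}\big)_{k+q,k}\le eN/t_0\le Cn^2E^{(d+1)/2}.
\]
All entries of $PV_0P$ are nonnegative, and the path $k_1,\dots,k_m$ contributes $\mathcal G$ to the left side. This is a contradiction.
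\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{thm:cost}}

\begin{proof}[Proof of parts (i) and (ii)]
For the pair in Proposition \ref{prop:fool}, the spectra are more than $\eps$ apart in $d_{\mathrm H}$, and $\gamma(W)-\gamma(V)>\eps$. So every chain with $m\ge2$ gives
\begin{equation}\label{eq:lower}
n_{\mathrm H}(\eps/2),\ n_\gamma(\eps/2)\ \ge\ c\,\mathcal G^{1/2}E^{-(d+1)/4}.
\end{equation}
For $d=1$ take the points $\pm1$ and $a_2=\mu/2$. This gives the bound $c/\eps$.

For $d\ge2$ let $\alpha=1/(10d)$. We construct chains in $\Z^r$ with $E\le\mathcal G^\alpha$ and $\sum a_q|q|\le\mu r/d$. We start from the single point of $\Z^0$, for which $E=0$ and $\mathcal G=1/(2\eps)$.

Suppose that such a chain is given, and let $j\in\{2,3\}$. Choose an integer $1\le E'\le\mathcal G^\alpha$ for which the sphere $|l|^2=E'$ in $\Z^j$ has the largest number of points, $l_1\prec\dots\prec l_{m'}$. Then $m'\le C\mathcal G^{3\alpha/2}$ and
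\begin{equation}\label{eq:sphere}
m'\ge c\,\mathcal G^{\alpha/2}\quad(j=3),\qquad
m'\ge\exp\Big(\frac{c\log\mathcal G}{\log\log\mathcal G}\Big)\quad(j=2).
\end{equation}
The first bound is the pigeonhole principle. For the second, the product of the first $u$ primes congruent to $1$ modulo $4$ is at most $e^{Cu\log u}$ for $u\ge2$, and has $2^{u+2}$ representations as a sum of two squares.

The new chain in $\Z^{r+j}$ is
\[
(k_1,l_1),\dots,(k_m,l_1),\ (k_1,l_2),\dots,(k_m,l_2),\ \dots,\ (k_m,l_{m'}).
\]
These points are increasing and have energy $E+E'$. Keep the old weights on the vectors $(q,0)$, and give each new step $(k_1-k_m,\,l_{i+1}-l_i)$ the weight $\mathcal G^{-1/2}$. The new steps have length at most $4\mathcal G^{\alpha/2}$. They add at most $C\mathcal G^{2\alpha-1/2}$ to $\sum a_q|q|$, which is at most $\mu/d$ for small $\eps$. The new gain is
\[
\mathcal G'=\mathcal G^{m'}\mathcal G^{-(m'-1)/2}\ge\mathcal G^{m'/2}.
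\]
Since $m'\ge4$, we have $E+E'\le2\mathcal G^\alpha\le(\mathcal G')^\alpha$, as required.

We reach $r=d$ in $\lfloor d/2\rfloor$ steps, using $j=3$ in the first step if $d$ is odd and $j=2$ in all other cases. By \eqref{eq:sphere}, the first step gives $\mathcal G\ge\Tow_1(x_\eps)$. Each further step gives $\log\log\mathcal G'\ge(\log\mathcal G)^{1/2}$, so it turns a lower bound $\Tow_i(x)$ into $\Tow_{i+1}(\sqrt x)$. For the final chain the right side of \eqref{eq:lower} is at least $\mathcal G^{1/4}$. Decreasing $c$ in $x_\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of part (iii)]
Let $R$ be a large integer and $\eps=2^{-R}$. By the pigeonhole principle, some sphere $|k|^2=E\le R$ contains $m\ge cR^{d/2-1}$ points of $\Z^d$. Take all of them, and give each step the weight $\mu/(2m\sqrt R)\ge R^{-C}$. This chain has $\log\mathcal G\ge cRm\ge cR^{d/2}$.

For the pair in Proposition \ref{prop:fool}, the distance functions of the two spectra differ by more than $\eps$ at $\lambda$, and $|\lambda|<R+1$. So the Attouch--Wets distance of the spectra is at least $2^{-2R-1}$. Hence $\log n_{\mathrm{AW}}(2^{-2R-3})\ge cR^{d/2}$. The claim follows because $n_{\mathrm{AW}}$ is monotone.
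\end{proof}

\end{document}
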